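\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\relint}{relint}

\title{Reciprocity and dead ends in periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Ehrhart-type reciprocity formula for every strongly connected periodic graph. It replaces the sufficient conditions of Inoue and Nakamura for quasi-polynomiality and reciprocity of growth sequences by necessary and sufficient ones, provided that every periodic set of vertices is counted. For undirected planar graphs, reciprocity is characterized without this proviso: the growth series satisfies $G(1/t)=G(t)$ if and only if there is no dead end.
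\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \textit{$n$-dimensional periodic graph} $(\Gamma,L)$ consists of a directed graph $\Gamma$ with positive integer edge weights and a free action of $L\simeq\Z^n$ on $\Gamma$ with finite quotient. All periodic graphs below are strongly connected. Let $V$ be the vertex set, let $d$ be the distance, and fix $x_0\in V$. We write $b_i$ for the number of vertices $y$ with $d(x_0,y)\le i$, and $G(t)=\sum_y t^{d(x_0,y)}$ for the \textit{growth series}. Our aim is to determine when $b_i$ behaves like the Ehrhart function of a polytope.

The differences $b_i-b_{i-1}$ form the coordination sequence of crystallography. Confirming a conjecture from \cite{GKBS96}, Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN21} showed that $b_i$ agrees with a quasi-polynomial $f(i)$ for large $i$. Kopczy\'nski \cite{Kop} gave a second proof, and Inoue and Nakamura \cite{IN25} gave an algorithm for computing $f$. Ehrhart functions have no exceptional initial terms, and those of reflexive polytopes obey a reciprocity law. Some periodic graphs share these features and others do not, which leads to the following question.

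\begin{quest}[{cf.\ \cite[Questions 1.2 and 1.3]{IN24}}]\label{quest}
For which pairs $(\Gamma,x_0)$ do we have $b_i=f(i)$ for all $i\ge0$? For which pairs do we have $f(-i)=(-1)^nf(i-1)$?
\end{quest}

The two properties together amount to the functional equation $G(1/t)=(-1)^nG(t)$. Extending work of Conway and Sloane \cite{CS97}, Inoue and Nakamura gave sufficient conditions in terms of two constants $C_1$ and $C_2$. These bound the difference between $d$ and the gauge $\|\cdot\|$ of the growth polytope $P$ under a periodic realization $\Phi$; see \eqref{eq:C}.

\begin{thm}[{\cite[Theorem 3.4]{IN24}}]\label{thm:IN}
If $C_1+C_2<1$, then $b_i=f(i)$ for all $i\ge0$. If $C_1,C_2<\frac12$, and if $\Gamma$ is undirected or $\Phi$ is centrally symmetric about $x_0$, then $G(1/t)=(-1)^nG(t)$.
\end{thm}

They also proved the functional equation for a class of undirected graphs called well-arranged \cite[Theorem 4.9]{IN24}. The constants in Theorem \ref{thm:IN} cannot be enlarged (Example \ref{ex:sharp}), so a better answer needs other invariants. We use the \textit{Busemann functions}
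\[
h_\xi(y):=\lim_{m\to\infty}\bigl(d(x_0-m!\,\xi,\,y)-m!\,\|\xi\|\bigr).
\]
They are defined first for rational $\xi\in L_\R:=L\otimes\R$. They depend only on the cone containing $\xi$ in a suitable rational fan, and so they make sense for all $\xi$. Writing $\chi$ for the Euler characteristic with compact support, we attach to each vertex the Laurent polynomial
\[
E_y(t):=\sum_{k\in\Z}\chi\{\xi\in L_\R\mid h_\xi(y)=k\}\,t^k.
\]
Our first result needs no hypothesis. It gives both the exceptional terms of $(b_i)_i$ and the values of $f$ at negative integers, where $b_i=0$.

\begin{thm}[cf.\ Theorem \ref{thm:rec}]\label{thm:A}
The Laurent expansion of $G(t)$ at $t=\infty$ is $\sum_{y\in V}E_y(t)$. For every $i\in\Z$, we have
\[
f(i)=b_i+\sum_{y\in V}\chi\{\xi\in L_\R\mid h_\xi(y)>i\}.
\]
\end{thm}

Terms of this sum can cancel by accident (Example \ref{ex:slab}). We therefore say that a property holds \textit{hereditarily} if it holds for the count of vertices in each subset of $V$ that is invariant under some finite index subgroup of $L$. In this sense, Question \ref{quest} has a complete answer. We state it here for undirected graphs; directed graphs are treated in Section \ref{sec:rec}. An \textit{axis} is a two-sided infinite geodesic invariant under a non-zero element of $L$.

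\begin{thm}[cf.\ Theorems \ref{thm:crit} and \ref{thm:simple}]\label{thm:B}
Let $\Gamma$ be undirected.
\begin{enumerate}
\item The property that $b_i=f(i)$ for all $i\ge0$ holds hereditarily if and only if $E_y\in\Z[t^{-1}]$ for all $y$.
\item The law $f(-i)=(-1)^nf(i-1)$ holds hereditarily if and only if $E_y=(-1)^nt^{-d(x_0,y)}$ for all but finitely many $y$. When $P$ is simple, for instance when $n\le2$, this is so if and only if all but finitely many vertices lie on axes through $x_0$.
\item The equation $G(1/t)=(-1)^nG(t)$ holds hereditarily if and only if $E_y=(-1)^nt^{-d(x_0,y)}$ for all $y$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:IN} follows from Theorem \ref{thm:A}, and all well-arranged graphs satisfy the condition in (3) (Remark \ref{rmk:IN}). Example \ref{ex:cube} satisfies it too, although neither of the earlier results applies to it for any period lattice or realization.

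For planar graphs, and in particular for periodic tilings of the plane, the single series $G$ suffices and the answer is elementary. A vertex $y$ is a \textit{dead end} if a shortest walk from $x_0$ to $y$ cannot be extended by one edge to a shortest walk. Following \cite{IN24}, we call $x_0$ \textit{$P$-initial} if every vertex of $P$ is the direction of an axis through $x_0$.

\begin{thm}[cf.\ Theorem \ref{thm:planar}]\label{thm:C}
For an undirected planar $2$-dimensional periodic graph, the following are equivalent.
\begin{enumerate}
\item $G(1/t)=G(t)$.
\item There is no dead end.
\item Every vertex lies on an axis through $x_0$.
\item The vertex $x_0$ is $P$-initial, and for each side $\sigma$ of $P$, every vertex lies on an axis with direction in $\sigma$.
\end{enumerate}
\end{thm}

Condition (4) can be read off from the finitely many cycles of $\Gamma/L$ (Lemma \ref{lem:axis}). For planar graphs we also weaken the hypothesis $C_1+C_2<1$ of Theorem \ref{thm:IN} to $C_2<1$, which is sharp (Corollary \ref{cor:planar}). Without planarity, neither of (1) and (2) implies the other, even in dimension two (Example \ref{ex:slab}). For the single series $G$ of an arbitrary graph, we have no necessary and sufficient condition beyond what Theorem \ref{thm:A} itself provides.

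Several ingredients come from earlier work. We split $V$ into simplicial cones by a theorem of Eilenberg and Sch\"utzenberger \cite{ES69}; semilinear sets were applied to periodic graphs in \cite{Kop}, and a related stratification appears in \cite{IN25}. Reflecting such cones is the classical mechanism of reciprocity \cite{Sta74}, and Theorem \ref{thm:A} is analogous to the Grothendieck--Serre formula for Hilbert functions. Boundaries of Cayley graphs of $\Z^n$ built from limits of distances were studied by Develin \cite{Dev02}. In the plane, we use sectors bounded by periodic geodesics, as Shutov and Maleev do \cite{SM19,SM20}, and the path-crossing argument of first-passage percolation \cite{AW99}. Reciprocity for planar groups with geometric generating sets was studied by Floyd and Plotnick \cite{FP88}.

Section \ref{sec:pre} constructs the Busemann functions. Section \ref{sec:rec} proves the reciprocity formula and the general criteria. Sections \ref{sec:und} and \ref{sec:planar} treat undirected graphs and planar graphs, and Section \ref{sec:ex} contains the examples.

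\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Periodic graphs and the growth polytope}
Throughout, $(\Gamma,L)$ is a strongly connected periodic graph of dimension $n\ge1$, and $x_0\in V$. Loops and multiple edges are allowed. The weight of an edge or a walk is denoted by $w$, and $d(x,y)$ is the least weight of a walk from $x$ to $y$. The action of $L$ is written additively. A \textit{cycle} is a closed walk of positive length with no other repetition of vertices.

For a closed walk $q$ of positive length in $\Gamma/L$, let $\mu(q)\in L$ be the translation from the start to the end of a lift of $q$, and put $\nu(q):=\mu(q)/w(q)$. The \textit{growth polytope} $P\subset L_\R$ is the convex hull of the points $\nu(q)$ for the cycles $q$. It is rational and contains $0$ in its interior \cite[Lemma A.1]{IN24}. For a facet $\sigma$, let $\ell_\sigma$ be the linear form equal to $1$ on $\sigma$. The gauge of $P$ is $\|\xi\|:=\max_\sigma\ell_\sigma(\xi)$.

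Fix a \textit{periodic realization}, that is, an $L$-equivariant map $\Phi:V\to L_\R$, normalized by $\Phi(x_0)=0$. By \cite[Lemma 2.23 and Theorem A.2]{IN24}, we have
\begin{gather}
\|u\|\le d(x,x+u)\qquad(x\in V,\ u\in L),\label{eq:low}\\
-C_1\le d(x_0,y)-\|\Phi(y)\|\le C_2\qquad(y\in V)\label{eq:C}
\end{gather}
for finite constants $C_1,C_2$, which we take as small as possible. By \eqref{eq:C}, passing to a finite index subgroup of $L$ does not change $P$. The graph $\Gamma^{\op}$ obtained by reversing all edges has growth polytope $-P$. We call $\Gamma$ \textit{undirected} if its edges are paired with reverse edges of the same weight.

\subsection{Axes}
A walk from $x$ to $x+u$, where $u\in L\setminus\{0\}$, is \textit{straight} if its weight is $\|u\|$. Its translates by $\Z u$ form a two-sided infinite walk, called an \textit{axis} with \textit{direction} $u/\|u\|\in\partial P$. By \eqref{eq:low} and \eqref{eq:C}, the axes are exactly the periodic two-sided infinite geodesics. We say that $y$ \textit{precedes} $z$, or that $z$ \textit{follows} $y$, if some axis passes through $y$ and then through $z$; here $y=z$ is allowed. In an undirected graph, this just means that $y$ and $z$ lie on a common axis.

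\begin{lem}\label{lem:axis}\hfill
\begin{enumerate}
\item Let $F$ be a proper face of $P$. A vertex lies on an axis with direction in $F$ if and only if its image in $\Gamma/L$ lies on a cycle $q$ with $\nu(q)\in F$.
\item If $u\in L$ and $x_0-u$ precedes $x_0$, then $d(x_0-u,x_0)=\|u\|$.
\end{enumerate}
\end{lem}
\begin{proof}
A lift of a cycle as in (1) is straight. Conversely, decompose the image of a straight walk into cycles. Its direction is a convex combination, with positive coefficients, of their $\nu$-values. If it lies in the face $F$, then so do all of these values. This proves (1).

In (2), the vertex $x_0-u$ lies on a straight walk from some $x_0-u'$ to $x_0$. Hence $\|u'\|\ge\|u'-u\|+d(x_0-u,x_0)$ by \eqref{eq:low}, and so $d(x_0-u,x_0)\le\|u\|$. The reverse inequality is \eqref{eq:low}.
\end{proof}

By (1), the definition of ``$P$-initial'' in the introduction agrees with \cite[Definition 2.21]{IN24}.

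\subsection{Decomposition into cones}
A subset of a finitely generated abelian group is \textit{rational} if it is the set of label sums of the accepting runs of a finite automaton with labels in the group. By \cite[Theorems III and IV]{ES69}, rational sets are closed under set difference, and each rational set is a finite disjoint union of sets $a+\Z_{\ge0}g_1+\dots+\Z_{\ge0}g_k$ with $g_1,\dots,g_k$ linearly independent.

\begin{lem}\label{lem:dec}
There are finitely many vertices $y_\alpha$ and linearly independent, possibly empty, sets $U_\alpha\subset L$ with the following properties.
\begin{enumerate}
\item The sets $X_\alpha:=y_\alpha+\sum_{u\in U_\alpha}\Z_{\ge0}u$ partition $V$.
\item On $X_\alpha$, the function $d(x_0,\cdot)$ agrees with the integer-valued function
\[
\lambda_\alpha\Bigl(y_\alpha+\sum_u m_uu\Bigr):=d(x_0,y_\alpha)+\sum_u m_u\|u\|,
\]
which we define on all of $Y_\alpha:=y_\alpha+\sum_{u\in U_\alpha}\Z u$.
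\item The gauge $\|\cdot\|$ is linear on the cone generated by $U_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose representatives of $V/L$, including $x_0$. Label each edge of $\Gamma/L$ by its weight and its translation relative to these representatives. The resulting automaton shows that, for each representative $y$, the set
\[
B:=\{(i,u)\in\Z\times L\mid d(x_0,y+u)\le i\}
\]
is rational. Hence so is $B\setminus(B+(1,0))$, which is the graph of the function $u\mapsto d(x_0,y+u)$. Decompose it as above, and consider a piece with generators $g_j=(a_j,u_j)$.

If $\sum c_ju_j=0$ with $c_j\in\Z$, then $a+\sum_{c_j>0}c_jg_j$ and $a-\sum_{c_j<0}c_jg_j$ are points of the graph over the same element of $L$. They coincide, so all $c_j$ vanish. Thus the $u_j$ are linearly independent. Applying \eqref{eq:C} to large multiples gives $\sum m_ja_j=\|\sum m_ju_j\|$ for all $m_j\in\Z_{\ge0}$. This proves (2) and (3).
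\end{proof}

We put $K:=\max_\alpha d(x_0,y_\alpha)$. Choose finitely many rational linear hyperplanes, and let $\Sigma$ be the set of relatively open cones into which they divide $L_\R$. We take enough hyperplanes that $\{0\}\in\Sigma$, and that every cone generated by a subset of some $U_\alpha$ or by a face of $P$ is a union of members of $\Sigma$. The $n$-dimensional members are called \textit{chambers}. Note that $\Sigma=-\Sigma$.

Below, ``for sufficiently divisible $m$'' means ``for all positive multiples $m$ of some positive integer''.

\begin{lem}\label{lem:index}
Let $y\in V$ and $\tau\in\Sigma$. There is exactly one $\alpha$ such that $y=y_\alpha+\sum m_uu\in Y_\alpha$ and
\[
\tau\subset\sum_{u\in J}\R_{>0}u\quad\text{for some $J$ with}\quad\{u\mid m_u<0\}\subset J\subset U_\alpha.
\]
For rational $\xi\in\tau$ and sufficiently divisible $m$, we have
\[
d(x_0-m\xi,y)=d(x_0,y+m\xi)=m\|\xi\|+\lambda_\alpha(y).
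\]
\end{lem}
\begin{proof}
Fix a rational $\xi\in\tau$. If $\xi$ is not in the span of $U_\alpha$, then $y+m\xi\in Y_\alpha$ for at most one $m$. Suppose that $\xi=\sum\xi_uu$ and that $m$ is sufficiently divisible. Then $y+m\xi\in X_\alpha$ if and only if $y\in Y_\alpha$ and, for each $u$, either $\xi_u>0$, or $\xi_u=0$ and $m_u\ge0$. This is the stated condition. Now apply Lemma \ref{lem:dec}.
\end{proof}

We call this $\alpha$ the \textit{index} of $(y,\tau)$.

\subsection{Busemann functions}
\begin{defi}
For $\xi\in\tau\in\Sigma$, put $h_\xi(y)=h_\tau(y):=\lambda_\alpha(y)$, where $\alpha$ is the index of $(y,\tau)$. In particular, $h_0(y)=d(x_0,y)$. We also put
\[
E_y(t):=\sum_{\tau\in\Sigma}(-1)^{\dim\tau}t^{h_\tau(y)},\qquad
\rho(y):=-\min_{\xi\ne0}h_\xi(y).
\]
A walk from $y$ to $y'$ is \textit{$\xi$-tight} (or \textit{$\tau$-tight}) if its weight is $h_\xi(y')-h_\xi(y)$.
\end{defi}

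The Euler characteristic $\chi$ is additive and takes the value $(-1)^k$ on an open $k$-cell. So, by Lemma \ref{lem:index}, these definitions agree with those in the introduction, and $E_y(1)=(-1)^n$. Passing to a common refinement of fans shows that $h_\xi$ and $E_y$ do not depend on our choices, and do not change when $L$ is replaced by a finite index subgroup.

\begin{lem}\label{lem:h}
Let $\xi,\eta$ be rational and let $y,y'\in V$.
\begin{enumerate}
\item We have $h_\xi(y')\le h_\xi(y)+d(y,y')$ and $h_\xi(x_0)\ge0$. Hence $h_\xi(y)\ge-d(y,x_0)$. Moreover, $\rho(y)\le d(y,x_0)$, with equality if and only if $y$ precedes $x_0$.
\item If $\|\xi+\eta\|=\|\xi\|+\|\eta\|$, then $h_{\xi+\eta}(y)\le h_\xi(y)+h_\eta(x_0)$.
\item If $\Gamma$ is undirected, then $h_\xi(y)+h_{-\xi}(y)\ge h_\xi(x_0)$.
\item The vertex $x_0$ is $P$-initial if and only if $h_v(x_0)=0$ for all vertices $v$ of $P$. In that case, $h_\xi(x_0)=0$ for all $\xi$; the function $h_F:=h_\xi$ is the same for all $\xi\in\R_{>0}\relint(F)$; and $h_0\ge h_F\ge h_{F'}$ for non-empty proper faces $F\subset F'$.
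\item There is a finite index subgroup $L'\subset L$ with the following property. If $\tau\subset\R_{>0}\sigma$ is a chamber, where $\sigma$ is a facet, then
\[
h_\tau(y+u)=h_\tau(y)+\ell_\sigma(u)\qquad(u\in L').
\]
Every axis with direction in $\sigma$ consists of $\tau$-tight edges. Conversely, a $\tau$-tight walk of positive length from $y$ to a point of $y+L'$ is straight, with direction in $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
We take $m$ sufficiently divisible. The inequalities in (1) follow from the triangle inequality and \eqref{eq:low}. For $\xi\ne0$, the equality $h_\xi(y)=-d(y,x_0)$ says that $d(x_0-m\xi,y)+d(y,x_0)=m\|\xi\|$. Equivalently, $y$ lies on a straight walk from $x_0-m\xi$ to $x_0$. This proves (1). Note that, by (1), tight walks are shortest walks and their subwalks are tight.

For (2), go from $x_0-m\xi-m\eta$ to $y$ through $x_0-m\xi$. For (3), go from $x_0-m\xi$ to $x_0+m\xi$ through $y$.

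The first assertion of (4) is immediate from the definitions. Suppose that $x_0$ is $P$-initial and $\xi\in\R_{\ge0}\sigma$. Concatenating translates of straight walks whose directions are vertices of $\sigma$, we get a walk from $x_0$ to $x_0+m\xi$ of weight $\ell_\sigma(m\xi)$. So $h_\xi(x_0)=0$. If $\xi\in\R_{\ge0}F'$ and $\xi'\in\R_{>0}\relint(F')$ are rational, then $\eta:=k\xi'-\xi\in\R_{\ge0}F'$ for a large integer $k$. Now (2) gives $h_{\xi'}\le h_\xi$, and the rest of (4) follows.

For (5), let $L'$ be the intersection of the groups generated by those $U_\alpha$ that have $n$ elements. For $u\in L'$, the pairs $(y,\tau)$ and $(y+u,\tau)$ have the same index $\alpha$. The linear part of $\lambda_\alpha$ is $\ell_\sigma$ by Lemma \ref{lem:dec}(3), which gives the formula. Thus a walk from $y$ to $y+u$ is $\tau$-tight exactly when its weight is $\ell_\sigma(u)$. Its weight is always at least $\|u\|\ge\ell_\sigma(u)$, and the remaining assertions follow.
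\end{proof}

\section{Reciprocity on periodic graphs}\label{sec:rec}

In this section, $\Gamma$ may be directed. We first prove the reciprocity formula, and then derive the criteria and Theorem \ref{thm:IN} from it.

\subsection{The reciprocity formula}
A subset $A\subset V$ is \textit{periodic} if it is invariant under a finite index subgroup of $L$. For such $A$ and $i\in\Z$, put
\[
G_A(t):=\sum_{y\in A}t^{d(x_0,y)},\qquad b_{A,i}:=\#\{y\in A\mid d(x_0,y)\le i\}.
\]

\begin{thm}\label{thm:rec}
Let $A$ be periodic. Then $G_A$ is rational, and $b_{A,i}$ agrees with a quasi-polynomial $f_A(i)$ for large $i$. Each power of $t$ occurs in only finitely many $E_y$, and $\sum_{y\in A}E_y(t)$ is the Laurent expansion of $G_A$ at $\infty$. For every $i\in\Z$, we have
\begin{align}
f_A(i)&=b_{A,i}+\sum_{y\in A}\chi\{\xi\mid h_\xi(y)>i\}\label{eq:f}\\
&=\sum_{y\in A}\bigl(1+\chi\{\xi\ne0\mid h_\xi(y)>i\}\bigr).\label{eq:f2}
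\end{align}
Both sums have finitely many non-zero terms.
\end{thm}
\begin{proof}
Put $X_\alpha^-:=y_\alpha+\sum_{u\in U_\alpha}\Z_{<0}u$. We claim that
\begin{equation}\label{eq:E}
E_y(t)=\sum_{\alpha:\ y\in X_\alpha^-}(-1)^{\#U_\alpha}\,t^{\lambda_\alpha(y)}.
\end{equation}
Fix $\alpha$ with $y=y_\alpha+\sum m_uu\in Y_\alpha$, and let $N:=\{u\mid m_u<0\}$. The cones $\tau$ for which $(y,\tau)$ has index $\alpha$ fill the disjoint open cells $\sum_{u\in J}\R_{>0}u$ with $N\subset J\subset U_\alpha$. They contribute $t^{\lambda_\alpha(y)}\sum_J(-1)^{\#J}$ to $E_y$. This vanishes unless $N=U_\alpha$, which proves \eqref{eq:E}.

For $y\in X_\alpha^-$, we have $\lambda_\alpha(y)=d(x_0,y_\alpha)-\|y_\alpha-y\|$. By \eqref{eq:C} for $\Gamma^{\op}$, there is therefore a constant $C$ such that every exponent $k$ occurring in $E_y$ satisfies
\begin{equation}\label{eq:exp}
k\le K\qquad\text{and}\qquad|k+d(y,x_0)|\le C.
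\end{equation}
This gives the finiteness assertions.

Now replace $L$ by a finite index subgroup preserving $A$, and choose the decomposition for this subgroup. Then $A$ is a union of sets $X_\alpha$. The contribution of $X_\alpha$ to $G_A$ is
\[
\frac{t^{d(x_0,y_\alpha)}}{\prod_{u\in U_\alpha}(1-t^{\|u\|})},
\]
whose expansion at $\infty$ is $(-1)^{\#U_\alpha}\sum_{y\in X_\alpha^-}t^{\lambda_\alpha(y)}$. Since $X_\alpha$ and $X_\alpha^-$ lie in the same orbit, \eqref{eq:E} shows that the expansion of $G_A$ is $\sum_{y\in A}E_y=:\sum_ke_kt^k$.

The function $G_A(t)/(1-t)$ is the sum of a polynomial and a proper rational function whose poles are roots of unity. For a quasi-polynomial $f_A$, the proper part expands as $\sum_{i\ge0}f_A(i)t^i$ at $0$ and as $-\sum_{i<0}f_A(i)t^i$ at $\infty$ \cite[Proposition 4.2.3]{Sta12}. Hence $f_A(i)$ is the difference of the coefficients of $t^i$ in the two expansions of $G_A(t)/(1-t)$. These coefficients are $b_{A,i}$ and $-\sum_{k>i}e_k$, which proves \eqref{eq:f}. Separating the point $\xi=0$ gives \eqref{eq:f2}.
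\end{proof}

\subsection{Necessary and sufficient conditions}
For a directed graph, reciprocity relates $\Gamma$ to $\Gamma^{\op}$. We write $G_A^{\op}$, $b^{\op}_{A,i}$ and $f_A^{\op}$ for the objects defined with $d(y,x_0)$ in place of $d(x_0,y)$. The superscript can be dropped if $\Gamma$ is undirected. It can also be dropped if $A=V$ is a single $L$-orbit, as for the graphs attached to polytopes in \cite[Subsection 3.2]{IN24}.

\begin{defi}
We consider three properties of a periodic set $A$:
\begin{itemize}
\item[(QP)] $b_{A,i}=f_A(i)$ for all $i\ge0$;
\item[(RL)] $f_A(-i)=(-1)^nf_A^{\op}(i-1)$ for all $i\in\Z$;
\item[(FE)] $G_A(1/t)=(-1)^nG_A^{\op}(t)$.
\end{itemize}
A property holds \textit{hereditarily} if it holds for all periodic $A$.
\end{defi}

Put $D_y(t):=(-1)^nE_y(1/t)-t^{d(y,x_0)}$, so that $D_y(1)=0$. By Theorem \ref{thm:rec},
\[
D_A(t):=(-1)^nG_A(1/t)-G_A^{\op}(t)=\sum_{y\in A}D_y(t)
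\]
in $\Z((t))$, and
\begin{equation}\label{eq:D}
\frac{D_A(t)}{1-t}=\sum_{i\in\Z}\Bigl((-1)^n\bigl(f_A(-1-i)-b_{A,-1-i}\bigr)-b^{\op}_{A,i}\Bigr)t^i.
\end{equation}
Thus (FE) is equivalent to (RL) together with (QP) for both $\Gamma$ and $\Gamma^{\op}$. Also, (RL) holds if and only if $D_A$ is a Laurent polynomial vanishing at $1$.

\begin{thm}\label{thm:crit}\hfill
\begin{enumerate}
\item \textup{(QP)} holds hereditarily if and only if $E_y\in\Z[t^{-1}]$ for all $y$.
\item \textup{(RL)} holds hereditarily if and only if $E_y=(-1)^nt^{-d(y,x_0)}$ for all but finitely many $y$.
\item \textup{(FE)} holds hereditarily if and only if $E_y=(-1)^nt^{-d(y,x_0)}$ for all $y$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:f}, (QP) says that $\sum_{y\in A}E_y$ has no positive power of $t$. Together with the observations above, this proves the three ``if'' parts.

Fix $y$ and $k$. Only finitely many vertices $y'$ have $t^k$ occurring in $E_{y'}$ or $D_{y'}$. For large $N$, the periodic set $A=y+NL$ contains none of them other than $y$. For this $A$, the coefficients of $t^k$ in $\sum_{y'\in A}E_{y'}$ and in $D_A$ are those in $E_y$ and in $D_y$. This proves the ``only if'' parts of (1) and (3).

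For (2), let $K'$ be the constant $K$ for $\Gamma^{\op}$. As $t\to\infty$, the function $G_A(1/t)$ is bounded, and $G_A^{\op}(t)=O(t^{K'})$ by Theorem \ref{thm:rec} and \eqref{eq:exp}. So if (RL) holds hereditarily, every $D_A$ is a Laurent polynomial of degree at most $K'$. By the previous paragraph, the same holds for every $D_y$. By \eqref{eq:exp}, we get $D_y=0$ whenever $d(y,x_0)>K'+C$.
\end{proof}

\begin{cor}\label{cor:nec}
If \textup{(RL)} holds hereditarily, then all but finitely many vertices precede $x_0$, and $x_0$ is $P$-initial. If \textup{(FE)} holds hereditarily, then every vertex precedes $x_0$, and $d(x_0,x_0+u)=\|u\|$ for all $u\in L$.
\end{cor}
\begin{proof}
Let $y\ne x_0$ satisfy $E_y=(-1)^nt^{-d(y,x_0)}$. Then $h_\xi(y)=-d(y,x_0)<0$ for some $\xi$, which must be non-zero. So $y$ precedes $x_0$ by Lemma \ref{lem:h}(1), and in particular $x_0$ lies on an axis. The other assertions follow from Lemma \ref{lem:axis}(2).
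\end{proof}

In the second case, all the forms $\ell_\sigma$ are integral on $L$. This parallels Hibi's theorem \cite{Hib92} on polytopes with symmetric Ehrhart series.

\subsection{Monomial pairs}
We next single out a class in which no cancellation occurs, so that the case $A=V$ controls all periodic sets.

\begin{defi}
The pair $(\Gamma,x_0)$ is \textit{monomial} if $E_y=(-1)^nt^{-\rho(y)}$ for all $y$. Equivalently, $\chi\{\xi\mid h_\xi(y)\le i\}$ is $0$ for $i<-\rho(y)$ and $(-1)^n$ for $i\ge-\rho(y)$.
\end{defi}

\begin{cor}\label{cor:mono}
Suppose that $(\Gamma,x_0)$ is monomial. Then
\[
f(i)=b_i+(-1)^n\#\{y\mid\rho(y)<-i\}\qquad(i\in\Z).
\]
Moreover, \textup{(QP)} holds for $V$ if and only if $\rho\ge0$, and \textup{(FE)} holds for $V$ if and only if every vertex precedes $x_0$. In each case, the property then holds hereditarily.
\end{cor}
\begin{proof}
The formula is \eqref{eq:f}, and the claim on (QP) follows from it. Property (FE) for $V$ reads $\sum_yt^{\rho(y)}=\sum_yt^{d(y,x_0)}$. Since $\rho(y)\le d(y,x_0)$, this holds exactly when $\rho(y)=d(y,x_0)$ for all $y$. Now use Lemma \ref{lem:h}(1) and Theorem \ref{thm:crit}.
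\end{proof}

\begin{prop}\label{prop:C}
Suppose that $C_1+C_2<1$, and let $a\in[C_1,1-C_2)$. Then $(\Gamma,x_0)$ is monomial, and $\rho(y)=\lfloor\|-\Phi(y)\|+a\rfloor$.
\end{prop}
\begin{proof}
By \eqref{eq:C}, we have $d(x_0,y)=\lceil\|\Phi(y)\|-a\rceil$. Let $P^*$ be the convex hull of the forms $\ell_\sigma$, and let $P^*_\xi$ be its face on which $\ell\mapsto\ell(\xi)$ is maximal. Then
\[
h_\xi(y)=\Bigl\lceil\max_{\ell\in P^*_\xi}\ell(\Phi(y))-a\Bigr\rceil,
\]
which gives the formula for $\rho$.

Put $H:=\{\ell\mid\ell(\Phi(y))\le i+a\}$. For a non-empty face $Q$ of $P^*$, the vectors $\xi$ with $P^*_\xi=Q$ form an open cell of dimension $n-\dim Q$. If $Q\not\subset H$, then $\relint(Q)\cap H$ is empty or the disjoint union of two open cells of consecutive dimensions, so it has $\chi=0$. Therefore
\[
\chi\{\xi\mid h_\xi(y)\le i\}=(-1)^n\sum_{Q\subset H}(-1)^{\dim Q}=(-1)^n\chi(P^*\cap H).
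\]
The polytope $P^*\cap H$ is non-empty exactly when $i\ge-\rho(y)$.
\end{proof}

\begin{rmk}\label{rmk:IN}\hfill
\begin{enumerate}
\item Theorem \ref{thm:IN} follows. Indeed, $\rho\ge0$ in Proposition \ref{prop:C}. If $C_1,C_2<\frac12$ and $a=\frac12$, then $d(x_0,y)=\lfloor\|\Phi(y)\|+\frac12\rfloor$, so either symmetry assumption gives $\sum_yt^{\rho(y)}=G(t)$.
\item Suppose that $(\Gamma,\Phi,x_0)$ is well-arranged. By \cite[Claim 4.10(1)]{IN24}, the cone over each facet is then triangulated by simplicial cones, generated by sets $U\subset L$, such that $d(x_0,y+u)=d(x_0,y)+\|u\|$ whenever $u\in U$ and $\Phi(y)$ is in the cone of $U$. Assign $y$ to the cone containing $\Phi(y)+\delta$, for a small generic vector $\delta$. This yields a decomposition as in Lemma \ref{lem:dec} with all $\#U_\alpha=n$. By \eqref{eq:E}, the coefficients of $(-1)^nE_y$ are non-negative, so $(-1)^nE_y=t^{-r(y)}$ with $r(y)\le d(y,x_0)$. As (FE) holds for $V$ by \cite[Theorem 4.9]{IN24}, equality holds for all $y$. Thus the pair is monomial and (FE) holds hereditarily.
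\item If $C_1+C_2<1$ or the triple is well-arranged, the descriptions above show that $d(x_0,y)=h_\sigma(y)$ whenever $\Phi(y)\in\R_{\ge0}\sigma$. We use this in Example \ref{ex:cube}.
\end{enumerate}
\end{rmk}

\section{Undirected graphs}\label{sec:und}

In this section, $\Gamma$ is undirected. In particular, $P=-P$ and $\ell_{-\sigma}=-\ell_\sigma$.

\subsection{Consequences of reciprocity for a single series}
The leading term of $D_V$ at $t=1$ admits no cancellation. This gives a necessary condition for reciprocity in every dimension.

\begin{prop}\label{prop:anti}
If \textup{(RL)} holds for $V$, then $h_\tau+h_{-\tau}=0$ for every chamber $\tau$.
\end{prop}
\begin{proof}
Put $\theta_\tau:=h_\tau+h_{-\tau}$. This function is non-negative and $L'$-invariant by Lemma \ref{lem:h}. Fix a Euclidean norm on $L_\R$ and a number $R\ge\max_\alpha|\Phi(y_\alpha)|$. Let $V_\tau$ be the set of vertices $y$ such that the closed ball of radius $R$ about $\Phi(y)$ lies in $\tau$.

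Let $y\in V_\tau$. Whenever $y\in Y_\alpha$, we have $y-y_\alpha\in\tau$. Hence $y\in X_\alpha$ if and only if $\alpha$ is the index of $(y,\tau)$, and $y\in X_\alpha^-$ if and only if $\alpha$ is the index of $(y,-\tau)$. So $d(x_0,y)=h_\tau(y)$, and $E_y=(-1)^nt^{h_{-\tau}(y)}$ by \eqref{eq:E}. For $0<t<1$, we obtain
\[
D_y(t)=t^{d(x_0,y)}\bigl(t^{-\theta_\tau(y)}-1\bigr)\ge\theta_\tau(y)(1-t)\,t^{d(x_0,y)}\ge0.
\]

Only $O(r^{n-1})$ vertices within distance $r$ of $x_0$ belong to no $V_\tau$. By \eqref{eq:exp}, the Laurent polynomials $t^{-d(x_0,y)}D_y(t)$ range over a finite set, and they vanish at $1$. So these vertices contribute $O((1-t)^{2-n})$ to the absolutely convergent sum $D_V(t)=\sum_yD_y(t)$ as $t\to1^-$.

Suppose that $\theta_\tau(y)>0$ for some $\tau$ and $y$. The set $V_\tau\cap(y+L')$ has positive density, so it contributes at least $c(1-t)^{1-n}$ for some $c>0$. Then $D_V(t)$ does not tend to $0$, which contradicts (RL) by \eqref{eq:D}.
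\end{proof}

\begin{prop}\label{prop:PI}
If $n=2$ and \textup{(FE)} holds for $V$, then $x_0$ is $P$-initial.
\end{prop}
\begin{proof}
Suppose not. Then $h_v(x_0)>0$ for some vertex $v$ of $P$. For $y\in V$, consider
\[
Z_y:=\{\xi\ne0\mid h_\xi(y)>0\}.
\]
This set contains $v$ or $-v$ by Lemma \ref{lem:h}(3), and it misses some chamber by Proposition \ref{prop:anti}.

The same proposition gives $h_\tau(x_0)=0$ for all chambers $\tau$. By Lemma \ref{lem:h}(2), it follows that $h_\tau\le h_\xi$ for $\xi$ on the boundary of $\tau$. Hence $Z_y$ contains the two boundary rays of each chamber that it contains. Every component of $Z_y$ thus has one more ray than it has chambers, and so $\chi(Z_y)\le-1$.

By \eqref{eq:f2}, we get $f(0)\le0$. But (FE) implies $f(0)=b_0=1$, a contradiction.
\end{proof}

\subsection{Simple growth polytopes}
\begin{thm}\label{thm:simple}
Suppose that $P$ is simple. Then \textup{(RL)} holds hereditarily if and only if all but finitely many vertices lie on axes through $x_0$.
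\end{thm}
\begin{proof}
The ``only if'' part is Corollary \ref{cor:nec}. Assume the condition on axes. Then $x_0$ is $P$-initial by Lemma \ref{lem:axis}(2). By Lemma \ref{lem:h}(1) and (4), all but finitely many vertices $z$ satisfy
\[
d(x_0,z)=\rho(z)=\max_\sigma\bigl(-h_{-\sigma}(z)\bigr).
\]
Let $F$ be a non-empty proper face. Apply this to $z=y+m\xi$, with $\xi\in\relint(F)$ rational and $m$ sufficiently divisible. By Lemma \ref{lem:h}(5), we get $h_F(y)=\max_{\sigma\supset F}(-h_{-\sigma}(y))$ for every $y$. Hence
\[
h_{-\sigma}=-h_\sigma,\qquad h_F=\max_{\sigma\supset F}h_\sigma.
\]

Since $P$ is simple, the sets $\{\sigma\mid\sigma\supset F\}$ are the simplices of a simplicial $(n-1)$-sphere. The simplex of $F$ has dimension $n-1-\dim F$. Let $S_i(y)$ be the subcomplex induced on $\{\sigma\mid h_\sigma(y)\le i\}$. With $\widetilde\chi:=\chi-1$, formula \eqref{eq:f2} becomes
\[
f_A(i)=(-1)^{n+1}\sum_{y\in A}\widetilde\chi(S_i(y)).
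\]
The map $\sigma\mapsto-\sigma$ takes $S_{-1-i}(y)$ to the subcomplex induced on the vertices outside $S_i(y)$. By Alexander duality, $\widetilde\chi(S_{-1-i}(y))=(-1)^n\widetilde\chi(S_i(y))$. This proves (RL).
\end{proof}

\section{Planar graphs}\label{sec:planar}

We call $(\Gamma,L)$ \textit{planar} if $n=2$ and $\Gamma$ has an $L$-equivariant drawing in $L_\R$ in which two edges meet only if they have a common endpoint. In this section, $\Gamma$ is planar and may be directed, and $x_0$ is drawn at the origin.

\begin{lem}\label{lem:cross}
Let $\xi_1,\dots,\xi_4$ be vectors with distinct directions, in cyclic order. Let $R_j$ be a one-sided infinite walk, in either sense, that goes to infinity within bounded distance of $\R_{\ge0}\xi_j$. Suppose that $R_1$ and $R_3$ have the same finite end, and likewise $R_2$ and $R_4$. Then $R_1\cup R_3$ and $R_2\cup R_4$ share a vertex. In particular, two axes with non-parallel directions share a vertex.
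\end{lem}
\begin{proof}
Follow each $R_j$ from its finite end until it first reaches a large circle about the origin. This gives two curves in a closed disc whose endpoints alternate on the boundary. Such curves intersect.
\end{proof}

\subsection{The $P$-initial case}
\begin{thm}\label{thm:pmono}
Suppose that $x_0$ is $P$-initial. Then $d(x_0,y)=\max_\sigma h_\sigma(y)$ for all $y$, and $(\Gamma,x_0)$ is monomial.
\end{thm}
\begin{proof}
Fix $y$. For each vertex or side $F$ of $P$, choose $u_F\in L\cap\R_{>0}\relint(F)$ such that
\[
d(x_0-u_F,x_0)=\|u_F\|,\qquad d(x_0-u_F,y)=\|u_F\|+h_F(y).
\]
Let $\Lambda_F$ be the axis of a shortest walk from $x_0-u_F$ to $x_0$, and let $\Lambda_F^-$ and $\Lambda_F^+$ be its halves before and after $x_0$. Let $R_F$ be the walk that follows $\Lambda_F$ up to $x_0-u_F$ and then takes a shortest walk to $y$. We have $h_F(x_0+ku_F)=k\|u_F\|$ for all $k\in\Z$, so $\Lambda_F$ and $R_F$ are tight for $h_F$.

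\smallskip
\textit{Step 1: we have $h_\sigma(y)=d(x_0,y)$ for some side $\sigma$.}
Suppose that $R_\sigma$ shares a vertex $p$ with $\Lambda_v^+$, where $v$ is an endpoint of $\sigma$. The axis $\Lambda_v$ is tight for $h_\sigma$ by Lemma \ref{lem:h}(5). Hence
\[
h_\sigma(y)=h_\sigma(p)+d(p,y)=d(x_0,p)+d(p,y)\ge d(x_0,y),
\]
and equality holds by Lemma \ref{lem:h}(4).

Now suppose that there are no such $\sigma$, $v$ and $p$. Take a large common multiple $M$ of the integers $\|u_v\|$. For each side $\sigma=[v,v']$, oriented counterclockwise, let $\gamma_\sigma$ be the closed curve that follows $\Lambda_v^+$ from $0$ to $Mv$, then the segment $M\sigma$, and then $\Lambda_{v'}^+$ back to $0$. Since $\ell_\sigma$ is bounded above on $R_\sigma$, the walk $R_\sigma$ misses $M\sigma$. It therefore joins $y$ to infinity outside $\gamma_\sigma$, and $\gamma_\sigma$ has winding number $0$ about $y$. But the curves $\gamma_\sigma$ add up to the boundary of $MP$, which has winding number $1$ about $y$. This is a contradiction.

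\smallskip
\textit{Step 2: if $F_1,\dots,F_4$ are distinct faces in cyclic order, then}
\[
\min\{h_{F_2}(y),h_{F_4}(y)\}\le\max\{h_{F_1}(y),h_{F_3}(y)\}.
\]
By Lemma \ref{lem:cross}, there is a vertex $p$ on both $R_{F_j}$ and $\Lambda^-_{F_k}$ for some $j\in\{1,3\}$ and $k\in\{2,4\}$. By Lemma \ref{lem:h}(1), we have $h_{F_k}(p)=-d(p,x_0)\le h_{F_j}(p)$. Therefore
\[
h_{F_k}(y)\le h_{F_k}(p)+d(p,y)\le h_{F_j}(p)+d(p,y)=h_{F_j}(y).
\]

\smallskip
\textit{Step 3: the pair is monomial.}
The set $W_i:=\{\xi\mid h_\xi(y)\le i\}$ is empty for $i<-\rho(y)$, and it is the whole plane for $i\ge d(x_0,y)$. For the remaining $i$, it is non-empty and open by Lemma \ref{lem:h}(4). It misses the origin, and it misses the cone over some side by Step 1. It is connected by Step 2. So $W_i$ is an open sector, and $\chi(W_i)=1$.
\end{proof}

\subsection{Dead ends}
Recall that $y$ is a dead end if no edge $e$ from $y$ to a vertex $y'$ satisfies $d(x_0,y')=d(x_0,y)+w(e)$.

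\begin{thm}\label{thm:planar}
For a planar periodic graph, the following are equivalent.
\begin{enumerate}
\item[(a)] There is no dead end.
\item[(b)] Every vertex follows $x_0$.
\item[(c)] The vertex $x_0$ is $P$-initial, and for each side $\sigma$ of $P$, every vertex of $\Gamma/L$ lies on a cycle $q$ with $\nu(q)\in\sigma$.
\item[(d)] \textup{(FE)} holds hereditarily.
\end{enumerate}
If $\Gamma$ is undirected or $x_0$ is $P$-initial, then they are also equivalent to
\begin{enumerate}
\item[(e)] \textup{(FE)} holds for $V$.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with an observation. Let $\sigma=[v,v']$ be a side and let $\tau\subset\R_{>0}\sigma$ be a chamber. By Lemma \ref{lem:h}(5), the $\tau$-tight edges define a spanning subgraph $T_\tau$ of the finite graph $\Gamma/L'$. Its closed walks of positive length are exactly the images of periods, lying in $L'$, of axes with direction in $\sigma$. By the definition of $P$, there are axes $\Lambda$ and $\Lambda'$ with directions $v$ and $v'$. By Lemma \ref{lem:cross}, they meet each other, and every axis meets at least one of them. Hence \textit{all closed walks of positive length in $T_\tau$ lie in one strongly connected component}. In particular, $T_\tau$ is strongly connected if and only if every vertex of $\Gamma$ lies on an axis with direction in $\sigma$.

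\smallskip
We prove (a)$\Rightarrow$(c). Let $\xi\ne0$ be rational, and let $m$ be sufficiently divisible for a vertex $y$ and its neighbours. The vertex $y+m\xi$ is not a dead end, so some $\xi$-tight edge leaves $y$. The last edge of a shortest walk to $y+m\xi$ gives a $\xi$-tight edge entering $y$. Thus every vertex of $T_\tau$ lies on a walk from a cycle to a cycle. By the observation, $T_\tau$ is strongly connected. With Lemma \ref{lem:axis}(1), this gives the second half of (c).

Next we show that $h_\tau(x_0)=0$. Take a closed walk in $T_\tau$ through the images of $x_0$ and of a common vertex of $\Lambda$ and $\Lambda'$, and let $u_0\in L'$ be its translation. Let $u,u'\in L'$ be periods of $\Lambda,\Lambda'$ in the directions $v,v'$, and let $\xi\in\tau\cap L'$. For large $m$, the vector $m\xi-u_0$ lies in the cone over $\sigma$. So
\[
km\xi=ku_0+ju+j'u'
\]
for some integers $k>0$ and $j,j'\ge0$. Combining the three closed walks with these multiplicities gives a $\tau$-tight walk from $x_0$ to $x_0+km\xi$. It is straight, so $h_\tau(x_0)=0$. This holds for all chambers.

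Now let $v$ be any vertex of $P$. Following $v$-tight edges from $x_0$ for long enough, we reach a vertex $z$ with
\[
h_v(z)=h_v(x_0)+d(x_0,z)\ge K.
\]
Let $\alpha$ be the index of $(z,\R_{>0}v)$, so that $U_\alpha\neq\emptyset$ and $h_v(z)=\lambda_\alpha(z)$. If $\#U_\alpha=1$, then $\lambda_\alpha(z)\ge K$ forces $z\in X_\alpha$, and so $h_v(z)=d(x_0,z)$. If $\#U_\alpha=2$, then $\alpha$ is also the index of $(z,\tau)$ for a chamber $\tau$ in the cone of $U_\alpha$, and so
\[
h_v(z)=h_\tau(z)\le h_\tau(x_0)+d(x_0,z)=d(x_0,z).
\]
In both cases $h_v(x_0)=0$. Hence $x_0$ is $P$-initial.

\smallskip
We prove (c)$\Rightarrow$(b). Given $y$, Theorem \ref{thm:pmono} provides a chamber $\tau$ with $h_\tau(y)=d(x_0,y)$. As $h_\tau(x_0)=0$, a shortest walk from $x_0$ to $y$ is $\tau$-tight. By (c) and the observation, $T_\tau$ is strongly connected. So this walk extends to a $\tau$-tight walk of positive length ending in $x_0+L'$. The extension is straight, and $y$ follows $x_0$ on its axis.

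The implication (b)$\Rightarrow$(a) holds because axes are geodesics.

\smallskip
Condition (c) is unchanged when all edges are reversed. So, applying what we have proved to $\Gamma^{\op}$, we see that (a)--(c) are also equivalent to
\begin{enumerate}
\item[(b$'$)] Every vertex precedes $x_0$.
\end{enumerate}
Now (d) implies (b$'$) by Corollary \ref{cor:nec}. Conversely, (c) and (b$'$) imply (d) by Theorem \ref{thm:pmono} and Corollary \ref{cor:mono}.

Clearly (d) implies (e). Finally, assume (e) and the additional hypothesis. Then $x_0$ is $P$-initial, either by assumption or by Proposition \ref{prop:PI}. Theorem \ref{thm:pmono} and Corollary \ref{cor:mono} now give (b$'$).
\end{proof}

\begin{cor}\label{cor:planar}
Let $\Gamma$ be planar.
\begin{enumerate}
\item Suppose that $\Gamma$ is undirected. Then $G(1/t)=G(t)$ holds for every start point if and only if every vertex is $P$-initial.
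\item Suppose that $x_0$ is $P$-initial. Then $b_i\le f(i)$ for all $i$, and equality holds if and only if $i\ge-\min_y\rho(y)$.
\item If $C_2<1$ for some periodic realization, then \textup{(QP)} holds hereditarily.
\end{enumerate}
\end{cor}
\begin{proof}
Assertion (1) follows from (c)$\Leftrightarrow$(e) above, and (2) follows from Theorem \ref{thm:pmono} and Corollary \ref{cor:mono}. In (3), the integers $h_v(x_0)$ lie in $[0,C_2]$, so $x_0$ is $P$-initial. Given $y$, choose a side with $\ell_\sigma(\Phi(y))\le0$. Then $h_\sigma(y)\le\ell_\sigma(\Phi(y))+C_2<1$ by \eqref{eq:C}. Hence $\rho(y)\ge0$, and Corollary \ref{cor:mono} applies.
\end{proof}

\begin{rmk}
Assertion (1) explains why the columns ``PI'' and ``RL'' agree for the five uniform tilings in \cite[Table 1]{IN24}. It also gives reciprocity for the $3$-uniform tiling of \cite[Subsection 5.2]{IN24}, all of whose vertices are $P$-initial, with no need to find a suitable realization.
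\end{rmk}

\section{Examples}\label{sec:ex}

The examples below mark the limits of the earlier results and of ours. All graphs are undirected, and edges have weight $1$ unless otherwise stated.

\subsection{Sharpness of the constants}
\begin{ex}\label{ex:sharp}
In the grid $\Z^n$, replace each vertex $u$ by two adjacent copies, and join all copies of neighbouring vertices. Realize the copies at $u$ and $u+(c,0,\dots,0)$, where $0\le c\le\frac12$. Then $C_1=c$ and $C_2=1-c$. For $i\ge1$, the number $b_i$ is twice that of the grid, so $f(0)=2\ne b_0$. Hence neither hypothesis of Theorem \ref{thm:IN} can be relaxed to its non-strict form.

Attaching a pendant edge to each vertex of $\Z^2$, with both ends realized at the same point, gives a planar graph with $C_1=0$ and $C_2=1$. Again $f(0)=2$, so Corollary \ref{cor:planar}(3) is sharp.
\end{ex}

\subsection{$2$-dimensional periodic graphs}
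\begin{ex}
Delete from the grid $\Z^2$ the horizontal edges in the rows of even height, and let $x_0=(0,0)$. The distance to $(p,q)$ is $|p|+|q|$, except that it is $|p|+2$ when $q=0$ and $p\ne0$. These exceptional vertices are dead ends. We get $f(i)=2i^2+2i-3$, which satisfies (RL). So (FE) cannot be replaced by (RL) in Theorem \ref{thm:planar}(e).
\end{ex}

\begin{ex}\label{ex:slab}
Let $V$ consist of the points of $\Z^3$ with coordinate sum $0$, $1$ or $2$, and let $L$ consist of those with sum $0$. Join $p$ and $q$ when $|p-q|_\infty=1$, and let $x_0=0$.

We have $d(0,p)=|p|_\infty$ by induction on $r=|p|_\infty$. Indeed, the box $\{q\in\R^3\mid|q-p|_\infty\le1,\ |q|_\infty\le r-1\}$ has integral corners and contains $(1-1/r)p$, so it contains a point of $V$. Adding a suitable vector $e_j-e_k$ increases $|p|_\infty$, so there is no dead end. For $i\ge1$ and $c\in\{0,1,2\}$, the cube $[-i,i]^3$ contains $3i^2+3i+1-c^2$ integer points with sum $c$. Thus $f(i)=9i^2+9i-2$. Since $f(0)\ne1$, (FE) fails.

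Now replace each vertex of $L$ by four mutually adjacent copies, keeping all adjacencies, and let $x_0$ be a copy of $0$. The other three copies of $0$ are dead ends. However, $b_i=18i^2+18i+1$ for all $i\ge0$, and
\[
G(t)=\frac{1+34t+t^2}{(1-t)^2}=G(1/t).
\]
So both implications between (1) and (2) in Theorem \ref{thm:C} fail without planarity. By Corollary \ref{cor:nec}, the second graph satisfies (FE) for $V$ but not hereditarily.
\end{ex}

\subsection{$3$-dimensional periodic graphs}
Let $a:\{\pm1\}^3\to\{\pm1,\pm3\}$ satisfy $a(-\eps)=-a(\eps)$. Take $L=\Z^3$ and $V=(x_0+L)\sqcup(y+L)$, and put
\[
\pi_\eps(x_0+u):=2\eps\cdot u,\qquad\pi_\eps(y+u):=2\eps\cdot u+a(\eps),\qquad g:=\max_\eps\pi_\eps.
\]
Since $\pi_{-\eps}=-\pi_\eps$, the function $g$ is positive on $y+L$. Join $x_0$ to each $x_0\pm e_k$ with weight $2$, and to $y+u$ with weight $g(y+u)$ for $|u|_\infty\le2$. Let $\Gamma_a$ consist of these edges and their translates.

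Each $\pi_\eps$ changes along an edge by at most its weight, so $d(x_0,\cdot)\ge g$. If $u_k\ge2$, the maximum defining $g(y+u)$ is attained with $\eps_k=1$, so $g(y+u+e_k)=g(y+u)+2$. The same holds with signs reversed. Hence $d(x_0,\cdot)=g$. It follows that $P$ is an octahedron and that
\[
h_\xi=\max\{\pi_\eps\mid\eps\text{ maximizes }\eps\cdot\xi\}.
\]
In particular $\rho=g$, so every vertex lies on an axis through $x_0$.

\begin{ex}
Let $a(\eps)=\eps_1\eps_2\eps_3$ and $z=y+(0,0,M)$ with $M\ge1$. The set of $\xi$ with $h_\xi(z)=-2M-1$ consists of two open octants, so $E_z$ has a coefficient $-2$. By Theorem \ref{thm:crit}(2), (RL) does not hold hereditarily. Thus Theorem \ref{thm:simple} needs the assumption that $P$ is simple.
\end{ex}

\begin{ex}\label{ex:cube}
Let $a(\eps)=\eps_1\eps_2\eps_3+\eps_2+\eps_3$, so that
\[
\pi_\eps(y+u)=\eps_1(2u_1+\eps_2\eps_3)+\eps_2(2u_2+1)+\eps_3(2u_3+1).
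\]
Let $X_\eps\subset y+L$ be the set where all three summands are positive. These eight octants partition $y+L$. Changing $\eps_2$ or $\eps_3$ so that its own summand becomes positive gains at least $2$ there and loses at most $2$ in the first summand. Hence $g=\pi_\eps$ on $X_\eps$, and the sets $X_\eps$ decompose $y+L$ as in Lemma \ref{lem:dec}.

We have $X_\eps^-=X_{-\eps}$, so \eqref{eq:E} gives $E_z=-t^{-g(z)}$ for $z\in y+L$. The same holds for $z\in x_0+L$, by Proposition \ref{prop:C} applied to the grid with weights $2$. So (FE) holds hereditarily.

Suppose that, for some finite index subgroup of $L$ and some realization $\Phi$, the triple were well-arranged or satisfied $C_1+C_2<1$. Consider $z_\pm:=y+(0,M,\pm M)$ for sufficiently divisible $M$. The points $\Phi(z_\pm)$ have the same first coordinate $c$. Since $\pi_{(-1,1,1)}(z_+)<g(z_+)$, Remark \ref{rmk:IN}(3) gives $c>0$. Since $\pi_{(1,1,-1)}(z_-)<g(z_-)$, it also gives $c<0$. This contradiction shows that neither Theorem \ref{thm:IN} nor \cite[Theorem 4.9]{IN24} applies to $(\Gamma_a,x_0)$.
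\end{ex}

\begin{thebibliography}{NSMN21}

\bibitem[AW99]{AW99}
S.~E. Alm and J.~C. Wierman, \textit{Inequalities for means of restricted first-passage times in percolation theory}, Combin. Probab. Comput. \textbf{8} (1999), 307--315.

\bibitem[CS97]{CS97}
J.~H. Conway and N.~J.~A. Sloane, \textit{Low-dimensional lattices. VII. Coordination sequences}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 2369--2389.

\bibitem[Dev02]{Dev02}
M. Develin, \textit{Cayley compactifications of abelian groups}, Ann. Comb. \textbf{6} (2002), 295--312.

\bibitem[ES69]{ES69}
S. Eilenberg and M.~P. Sch\"utzenberger, \textit{Rational sets in commutative monoids}, J. Algebra \textbf{13} (1969), 173--191.

\bibitem[FP88]{FP88}
W.~J. Floyd and S.~P. Plotnick, \textit{Symmetries of planar growth functions}, Invent. Math. \textbf{93} (1988), 501--543.

\bibitem[GKBS96]{GKBS96}
R.~W. Grosse-Kunstleve, G.~O. Brunner and N.~J.~A. Sloane, \textit{Algebraic description of coordination sequences and exact topological densities for zeolites}, Acta Cryst. \textbf{A52} (1996), 879--889.

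\bibitem[Hib92]{Hib92}
T. Hibi, \textit{Dual polytopes of rational convex polytopes}, Combinatorica \textbf{12} (1992), 237--240.

\bibitem[IN24]{IN24}
T. Inoue and Y. Nakamura, \textit{Ehrhart theory on periodic graphs}, Algebr. Comb. \textbf{7} (2024), 969--1010; arXiv:2305.08177.

\bibitem[IN25]{IN25}
T. Inoue and Y. Nakamura, \textit{Ehrhart theory on periodic graphs II: Stratified Ehrhart ring theory}, Algebr. Comb. \textbf{8} (2025), 1193--1232.

\bibitem[Kop]{Kop}
E. Kopczy\'nski, \textit{Coordination sequences of periodic structures are rational via automata theory}, arXiv:2307.15803.

\bibitem[NSMN21]{NSMN21}
Y. Nakamura, R. Sakamoto, T. Mase and J. Nakagawa, \textit{Coordination sequences of crystals are of quasi-polynomial type}, Acta Cryst. \textbf{A77} (2021), 138--148.

\bibitem[SM19]{SM19}
A. Shutov and A. Maleev, \textit{Coordination sequences and layer-by-layer growth of periodic structures}, Z. Kristallogr. \textbf{234} (2019), 291--299.

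\bibitem[SM20]{SM20}
A. Shutov and A. Maleev, \textit{Coordination sequences of 2-uniform graphs}, Z. Kristallogr. \textbf{235} (2020), 157--166.

\bibitem[Sta74]{Sta74}
R.~P. Stanley, \textit{Combinatorial reciprocity theorems}, Adv. Math. \textbf{14} (1974), 194--253.

\bibitem[Sta12]{Sta12}
R.~P. Stanley, \textit{Enumerative combinatorics. Volume 1}, 2nd ed., Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
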